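\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\BN}{\mathbf{BN}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}

\title{Mukai's program for curves on K3 surfaces via slope stability}
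\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface of genus $g$ with $\Pic(X)=\ZZ H$. A theorem of Cheng, Li and Wu, due to Feyzbakhsh for $m=1$, identifies a two-dimensional moduli space of bundles on $X$ with a Brill--Noether locus on any irreducible curve in $|mH|$, provided that $g>2$, $mg\geq 11$ and $mg\neq 12$. In this paper, we give a short proof that treats all $m\geq 1$ together and uses no Bridgeland stability. The bundle on $X$ is read off from the slope Harder--Narasimhan filtration of the kernel of an evaluation map. The same proof applies to reducible and non-reduced curves, and to the case $g=2$, $m\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the moduli stack $\mathcal P_{g,m}$ of smooth curves $C\in|mH|$ lying on primitively polarised K3 surfaces $(X,H)$ of genus $g$. Forgetting the surface gives a map
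\[
\Psi\colon \mathcal P_{g,m}\longrightarrow \mathcal M_{m^2(g-1)+1}.
\]
For $m=1$, Ciliberto--Lopez--Miranda \cite{CLM} proved that $\Psi$ is birational onto its image if $g=11$ or $g\geq 13$. For $m>1$, the dimension of its general fibre is computed by Ciliberto--Dedieu in \cite{CD1,CD2}.

Mukai \cite{Mu01} suggested inverting $\Psi$ by finding a Fourier--Mukai partner of $X$ among the Brill--Noether loci of vector bundles on $C$. For $m=1$, he carried this out in genus $11$ \cite{Mu96}, and Arbarello--Bruno--Sernesi \cite{ABS} treated general pairs of higher genus $g\equiv 3 \pmod 4$. Feyzbakhsh \cite{F1,F2} then used wall-crossing for Bridgeland stability conditions to settle $g=11$ and all $g\geq 13$. Cheng--Li--Wu \cite{CLW} extended her method to $m>1$. Our purpose is to prove the resulting theorem by an elementary argument with coherent sheaves.

\subsection*{Main result}
Let $X$ be a complex K3 surface with $\Pic(X)=\ZZ H$, where $H$ is ample and $H^2=2g-2$. For a Mukai vector $v=(r,c,s)$, denote by $\bM(v)$ the corresponding moduli space of Gieseker semistable sheaves. For $C\in |mH|$, denote by $\BN_C(v)$ the scheme of stable vector bundles $F$ on $C$ of rank $r$ and degree $2mc(g-1)$ with $h^0(F)\geq r+s$.

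\begin{theorem}\label{thm:main}
Suppose that
\begin{enumerate}[label=\rm(\alph*)]
\item $g>2$, $mg\geq 11$ and $mg\neq 12$; or
\item $g=2$ and $m\geq 7$.
\end{enumerate}
Then there is a primitive Mukai vector $v$ with $v^2=0$, depending only on $g$ and $m$, such that for every $C\in|mH|$ restriction defines an isomorphism of schemes
\[
\psi\colon \bM(v)\longrightarrow \BN_C(v),\qquad E\longmapsto E|_C .
\]
\end{theorem}

Case (a) for irreducible $C$ is the main theorem of Cheng--Li--Wu \cite[Theorem 1.1]{CLW}. They list the pairs $(g,m)$ with $m>1$ and $m^2(g-1)+1\geq 11$ that their method does not reach. Case (b) removes all of these except
\[
(2,4),\ (2,5),\ (2,6),\ (3,3),\ (3,4),\ (4,2),\ (4,3),\ (5,2),\ (6,2).
\]
For these nine pairs the general fibre of $\Psi$ has positive dimension \cite{CD1,CD2}, so $\Psi$ has no rational inverse. We do not consider the separate result of \cite{CLW} on vectors with $v^2>0$.

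Here is the strategy. A bundle $E\in\bM(v)$ should give rise to three isotropic Mukai vectors, namely those of
\[
E(-C),\qquad M=\ker\big(\rH^0(E)\otimes\cO_X\to E\big),\qquad E .
\]
Any two of them are annihilated by a linear form. For a good choice of $v$, this form is non-negative on every torsion-free sheaf whose slopes lie between the two slopes in question (Proposition~\ref{prop:pos}). This one inequality yields the stability of $E|_C$, the injectivity and surjectivity of $\psi$, and the surjectivity of its tangent map. In particular, given $F\in\BN_C(v)$, we find $M$ as the maximal destabilising subsheaf of $\ker(\rH^0(F)\otimes\cO_X\to F)$, and $E$ as the quotient of $\rH^0(F)\otimes\cO_X$ by $M$.

The main saving is in the surjectivity of $\psi$. In \cite{F1,F2,CLW} one locates the first wall for $F$, bounds $h^0(F)$ by the length of a Harder--Narasimhan polygon, and compares the lengths of the possible lattice polygons. In \cite{CLW} the comparison involves a case analysis, with separate computations in low genus. Here these steps are replaced by the two linear identities \eqref{eq:first} and \eqref{eq:second}. No result of \cite{F1,F2,CLW} is used.

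Several ideas do come from earlier work. Our linear forms are the equations of three lines in Feyzbakhsh's plane of stability conditions, and our condition on $v$ is the counterpart of her regions free of roots. Forms of this kind also underlie Li's reduced stability conditions \cite{Li}. The reduction of the tangent map to the vanishing of $\Ext^1(M,E(-C))$ is due to Feyzbakhsh \cite{F1}, and the vectors $(g-1,k,k^2)$ are taken from \cite{CLW}. The kernel of the evaluation map on $X$ is Lazarsfeld's construction \cite{Laz}; for line bundles on $C$, its Harder--Narasimhan filtration has been used by many authors, for instance in \cite{LC}. The stability of $E|_C$ is proved by the elementary modification used in the restriction theorems of Bogomolov and Langer \cite{Lan}; see \cite[\S2]{Ker} for a recent version with an additive form.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} collects the standard facts that we use. In Section~\ref{sec:adm}, we define admissible slopes and prove the basic inequality. For an admissible slope, we show that $\psi$ is an injective morphism in Section~\ref{sec:res}, that it is surjective in Section~\ref{sec:surj}, and that it is an isomorphism in Section~\ref{sec:tan}. Section~\ref{sec:proof} exhibits an admissible slope for each pair $(g,m)$ in Theorem~\ref{thm:main}.

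\subsection*{Notation and conventions}
We put $n=g-1$, so that $H^2=2n$. The curve $C$ is an arbitrary member of $|mH|$. Sheaves on $C$ are regarded as sheaves on $X$, and $\Ext$ groups are taken on $X$ unless marked otherwise.

\section{Slope stability on K3 surfaces}\label{sec:prelim}

For a coherent sheaf $A$ on $X$, write $c_1(A)=d(A)H$ and
\[
v(A)=\big(\rk A,\ d(A),\ \chi(A)-\rk A\big)\in\ZZ^3 .
\]
Only the zero sheaf has $v(A)=0$. A vector $u=(\rho,d,\sigma)\in\ZZ^3$ has square $u^2=2nd^2-2\rho\sigma$. If its rank $\rho$ is positive, its \textbf{slope} is $d/\rho$. We call $u$ a \textbf{root} if $\rho>0$ and $u^2=-2$, that is,
\begin{equation}\label{eq:root}
\rho\sigma=nd^2+1 .
\end{equation}
The only root of slope $0$ is $o=(1,0,1)$, and $\cO_X$ is the only torsion-free sheaf with this vector.

For torsion-free sheaves on $X$, (semi)stability means slope (semi)stability. A stable sheaf $A$ is simple, so Riemann--Roch and Serre duality give $v(A)^2=\dim\Ext^1(A,A)-2$. Thus either $v(A)$ is a root or $v(A)^2\geq 0$.

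The Harder--Narasimhan filtration of a torsion-free sheaf $A$ can be refined to a filtration with stable torsion-free factors of non-increasing slopes \cite[\S1.6]{HL}. We choose such a refinement and speak of the \textbf{stable factors} and the \textbf{slopes} of $A$. The largest and smallest slopes are $\mu^+(A)$ and $\mu^-(A)$. Conditions on the slopes of the zero sheaf are vacuous. For a map $A\to B$ of torsion-free sheaves, we have:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} if it is injective, then $\mu^+(A)\leq\mu^+(B)$;
\item\label{B} if it is generically surjective, then $\mu^-(A)\leq \mu^-(B)$.
\end{enumerate}
In particular, subsheaves of a trivial bundle have slopes $\leq 0$, and its torsion-free quotients have slopes $\geq 0$. If $A$ is any coherent sheaf, with torsion subsheaf $T$, we let $A_{\geq x}\subseteq A$ be the preimage of the part of the Harder--Narasimhan filtration of $A/T$ with slopes $\geq x$. Then $A/A_{\geq x}$ is torsion-free with slopes $<x$.

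\subsection*{Bundles on the curve}
A vector bundle $F$ on $C$ is pure of dimension one, so $d(G)>0$ for every non-zero subsheaf $G$. It is \textbf{stable} if
\[
\frac{\chi(G)}{d(G)}<\frac{\chi(F)}{d(F)}\qquad\text{for all } 0\neq G\subsetneq F .
\]
If $C$ is integral, then $d(G)$ is $m$ times the rank of $G$ on $C$, and this is the usual slope stability. The degree of a bundle $F$ of rank $r$ is $\chi(F)-r\chi(\cO_C)=\chi(F)+rnm^2$.

Stable bundles of given rank and degree have a quasi-projective moduli space, with tangent spaces $\Ext^1_C(F,F)$ \cite[\S\S4.3, 4.5]{HL}. The locus $\BN_C(v)$ carries its usual determinantal scheme structure. We need only the standard description of its tangent space at a point with $h^0(F)=r+s$ (cf.\ \cite[IV, \S4]{ACGH}):
\begin{equation}\label{eq:tangent}
T_{F}\BN_C(v)=\ker\Big(\Ext^1_C(F,F)\xrightarrow{\ \cup\ }\Hom\big(\rH^0(F),\rH^1(F)\big)\Big).
\end{equation}

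\section{The admissible slopes}\label{sec:adm}

For rational numbers $x<y$, define a linear form on Mukai vectors $u=(\rho,d,\sigma)$ by
\[
L_{x,y}(u)=n(x+y)d-nxy\rho-\sigma ,
\]
and write $L_{x,y}(A)$ for $L_{x,y}(v(A))$. Expanding gives
\begin{equation}\label{eq:L}
\rho\, L_{x,y}(u)=\tfrac12u^2+n(d-x\rho)(y\rho-d).
\end{equation}
In particular, $L_{x,y}$ vanishes on isotropic vectors of slope $x$ or $y$.

Fix a rational number $e>0$, and let $v=(r,c,s)$ be the primitive integral vector that is a positive multiple of $(1,e,ne^2)$. Put
\[
a=e-m,\qquad b=-\frac1{ne},\qquad h=r+s .
\]
The primitive isotropic vectors of slopes $a$, $b$ and $e$ are
\[
v_a=(r,\ c-mr,\ s-2nmc+nm^2r),\qquad v_b=(s,-c,r),\qquad v_e=v .
\]
If $v(E)=v$, then $v(E(-C))=v_a$. Note also that $v_b+v_e=h\,o$.

\begin{definition}\label{def:adm}
The slope $e$ is \textbf{admissible} if $a<b$ and, for each of the intervals $[x,y]=[a,b]$ and $[x,y]=[b,e]$, every root $\delta=(\rho,d,\sigma)\neq o$ with slope in $[x,y]$ satisfies
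\begin{equation}\label{eq:adm}
n(d-x\rho)(y\rho-d)>1,\qquad\text{or equivalently,}\qquad L_{x,y}(\delta)>0 .
\end{equation}
\end{definition}

From here to the end of Section~\ref{sec:tan}, we assume that $e$ is admissible. Thus $a<b<0<e$. The three forms attached to $a,b,e$ are related by
\begin{align}
L_{b,e}(u)&=L_{a,e}(u)+n(b-a)(d-e\rho),\label{eq:be}\\
L_{a,b}(u)&=L_{a,e}(u)+n(e-b)(a\rho-d),\label{eq:ab}
\end{align}
and we have
\begin{equation}\label{eq:o}
L_{b,e}(o)=0,\qquad L_{a,b}(o)=-nab-1<0 .
\end{equation}

\begin{proposition}\label{prop:pos}
Let $x<y$ be two of the numbers $a,b,e$, and let $A$ be a torsion-free sheaf with slopes in $[x,y]$. Then $L_{x,y}(A)\geq 0$. If equality holds, then:
\begin{enumerate}[label=\rm(\roman*)]
\item each stable factor of $A$ is either $\cO_X$ or has isotropic Mukai vector of slope $x$ or $y$;
\item if $x=a$, then $\cO_X$ does not occur, so that $v(A/A_{\geq y})=i\,v_a$ and $v(A_{\geq y})=j\,v_y$ for some integers $i,j\geq0$.
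\end{enumerate}
\end{proposition}

\begin{proof}
By additivity, it is enough to consider the vector $u$ of a stable factor. If $u^2\geq 0$, both terms on the right of \eqref{eq:L} are non-negative, and both vanish only if $u$ is isotropic of slope $x$ or $y$.

Now let $u$ be a root. For the intervals $[a,b]$ and $[b,e]$, admissibility says that $L_{x,y}(u)>0$, with the single exception $L_{b,e}(o)=0$. It follows that $L_{a,e}(u)>0$ for every root with slope in $[a,e]$, including $o$: use \eqref{eq:ab} if the slope is in $[a,b]$, and \eqref{eq:be} if it is in $[b,e]$.
\end{proof}

\begin{corollary}\label{cor:free}
Every semistable sheaf $E$ with $v(E)=v$ is stable and locally free.
\end{corollary}

\begin{proof}
As $L_{a,e}(E)=0$, the vector of each stable factor is a positive integral multiple of $v$. So there is only one factor. The double dual is also stable of slope $e$, whence $0\leq L_{a,e}(E^{\vee\vee})=-\length(E^{\vee\vee}/E)$.
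\end{proof}

Thus the projective scheme $\bM(v)$ parametrises exactly the semistable sheaves with vector $v$, and they are all stable bundles. By Mukai's theorem \cite{Mu84} that a moduli space of stable sheaves on a K3 surface is smooth of dimension $v^2+2$, it is smooth of pure dimension $2$.

\begin{corollary}\label{cor:ext}
Let $y\in\{b,e\}$, and let $A$ and $B$ be semistable sheaves with $v(A)=v_y$ and $v(B)=v_a$. Then $\Ext^1(A,B)=0$.
\end{corollary}

\begin{proof}
In an extension $0\to B\to G\to A\to 0$, the sheaf $G$ has slopes in $[a,y]$ and $L_{a,y}(G)=0$. Since $v_a$ and $v_y$ are linearly independent, Proposition~\ref{prop:pos}(ii) gives $v(G_{\geq y})=v_y$. If $G_{\geq y}\cap B$ were non-zero, it would have slope $\leq a<y$. The image $I$ of $G_{\geq y}$ in $A$ would then satisfy $d(I)>y\rk I$, contrary to the semistability of $A$. So $G_{\geq y}\to A$ is injective. It is an isomorphism because the Mukai vectors agree, and the extension splits.
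\end{proof}

\section{The restriction map}\label{sec:res}

A vector bundle $F$ of rank $r$ on $C$ has degree $2mnc$ exactly when
\[
v(F)=v_e-v_a=mr\,\big(0,\ 1,\ n(a+e)\big).
\]
In this case $L_{a,e}(F)=0$, and $L_{a,e}(G)=n(a+e)d(G)-\chi(G)$ for every $G\subseteq F$. Hence
\begin{equation}\label{eq:stab}
F\text{ is stable}\iff L_{a,e}(G)>0\ \text{ for all }\ 0\neq G\subsetneq F .
\end{equation}

\begin{theorem}\label{thm:inj}
Restriction to $C$ defines an injective morphism $\psi\colon\bM(v)\to\BN_C(v)$.
\end{theorem}

\begin{proof}
Let $E\in\bM(v)$. Take a subsheaf $G\subseteq E|_C$, and let $A$ be its preimage in $E$. Since $E(-C)\subseteq A\subseteq E$, the slopes of $A$ lie in $[a,e]$ by \ref{A} and \ref{B}. Therefore $L_{a,e}(G)=L_{a,e}(A)\geq 0$. If equality holds, then $v(A)=iv_a+jv_e$ with integers $i,j\geq 0$, and $i+j=1$ because $A$ has rank $r$. This means that $G=0$ or $G=E|_C$. So $E|_C$ is stable.

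As $a<0<e$, we have $\rH^0(E(-C))=0$ and $\rH^2(E)=\Hom(E,\cO_X)^\vee=0$. Hence
\[
h^0(E|_C)\geq h^0(E)\geq\chi(E)=h .
\]
Restricting families of bundles gives a morphism from $\bM(v)$ to the moduli space of stable bundles on $C$. It factors through $\BN_C(v)$ because $\bM(v)$ is reduced.

Finally, let $E,E'\in\bM(v)$. Corollary~\ref{cor:ext} gives $\Ext^1(E,E'(-C))=0$, so any isomorphism $E|_C\cong E'|_C$ lifts to a non-zero map $E\to E'$. A non-zero map between stable sheaves with the same Mukai vector is an isomorphism.
\end{proof}

\section{Surjectivity of the restriction map}\label{sec:surj}

\begin{theorem}\label{thm:surj}
Let $F\in\BN_C(v)$ and $V=\rH^0(F)$. Then $\dim V=h$, and there is an exact sequence
\begin{equation}\label{eq:M}
0\longrightarrow M\longrightarrow V\otimes\cO_X\longrightarrow E\longrightarrow 0,
\end{equation}
with $M$ semistable, $v(M)=v_b$ and $E\in\bM(v)$, such that the evaluation map $\ev\colon V\otimes\cO_X\to F$ factors through $E$ and induces an isomorphism $E|_C\cong F$. In particular, $\psi$ is surjective.
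\end{theorem}

\begin{proof}
Let $K$ and $D$ be the kernel and cokernel of $\ev$. Note that $\rH^0(K)=0$. Define
\[
M=K_{\geq b},\qquad Q=(V\otimes\cO_X)/M,\qquad E=Q_{\geq e}.
\]
The evaluation map induces a map $Q\to F$. Its kernel $K/M$ is torsion-free with slopes $<b$. Let $f$ be an equation of $C$.

\subsubsection*{Step 1}
We show that the slopes of $K$ are at most $b$, and that $d(E)=e\rk E$.

Let $N=\ker(E\to F)$. It is a subsheaf of $K/M$, so it is torsion-free with slopes $<b$. Since $f$ annihilates $F$, multiplication by $f$ gives a map $E(-C)\to N$, which is an isomorphism away from $C$. Modulo torsion, $E(-C)$ has slopes $\geq a$. By \ref{B}, so does $N$. Applying Proposition~\ref{prop:pos} to $N$ and \eqref{eq:stab} to $E/N\subseteq F$, we obtain $L_{a,e}(E)\geq 0$.

Now $L_{b,e}(V\otimes\cO_X)=0$ by \eqref{eq:o}. Using \eqref{eq:be} for $E$, we can write this as
\begin{equation}\label{eq:first}
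0=L_{b,e}(M)+L_{b,e}(Q/E)+L_{a,e}(E)+n(b-a)\big(d(E)-e\rk E\big).
\end{equation}
The first two terms are non-negative by Proposition~\ref{prop:pos}, since $M$ has slopes in $[b,0]$ and $Q/E$ has slopes in $[0,e)$. We have just treated the third. The fourth is non-negative by the definition of $E$, as $d\geq 0$ on torsion sheaves. So all four vanish, and in particular $d(E)=e\rk E$.

If $M\neq 0$, its first stable factor is a subsheaf of $K$ of slope $\mu^+(K)\leq 0$. It is not $\cO_X$, because $\rH^0(K)=0$. Since $L_{b,e}(M)=0$, its slope is $b$ by Proposition~\ref{prop:pos}(i). Thus $M$ is either zero or semistable of slope $b$, and the slopes of $K$ are at most $b$.

\subsubsection*{Step 2}
We show that $\dim V=h$, $D=0$ and $v(M)=v_b$.

Let $B=K_{\geq a}$. By Step 1 its slopes lie in $[a,b]$, so $L_{a,b}(B)\geq 0$. Let $B'$ be the saturation of $B$ in $V\otimes\cO_X$, and let $R=(V\otimes\cO_X)/B'$. Since $K/B$ is torsion-free, we have $B'\cap K=B$. This has two consequences. First, $B'/B$ embeds in $F$. Second, the map $f\colon V\otimes\cO_X(-C)\to K$ induces a map
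\[
R(-C)\longrightarrow K/B .
\]
This map is generically an isomorphism, hence injective because $R$ is torsion-free. The slopes of $K/B$ are $<a$, so those of $R$ lie in $[0,e)$.

Consider the vector $u=v(V\otimes\cO_X)-v(F)-v(B)$. It can be written in two ways:
\[
u=v(R)+v(B'/B)-v(F)=v(K/B)-v(D).
\]
The first expression gives $L_{a,e}(u)\geq 0$, by Proposition~\ref{prop:pos} and \eqref{eq:stab}. The second gives
\[
a\rk u-d(u)=\big(a\rk(K/B)-d(K/B)\big)+d(D)\geq 0,
\]
with equality only if $K=B$ and $D$ has finite length.

Since $v(F)=v_e-v_a$ and $h\,o=v_b+v_e$, we have $v(B)+u=(\dim V-h)\,o+v_a+v_b$. Apply $L_{a,b}$ to this equation and use \eqref{eq:ab} for $u$:
\begin{equation}\label{eq:second}
(\dim V-h)\,L_{a,b}(o)=L_{a,b}(B)+L_{a,e}(u)+n(e-b)\big(a\rk u-d(u)\big).
\end{equation}
The three terms on the right are non-negative. On the left, $\dim V\geq h$ and $L_{a,b}(o)<0$. Hence $\dim V=h$ and all three terms vanish. It follows that $K=B$, that $D$ has finite length, and that $\length D=L_{a,e}(u)=0$.

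Therefore $K$ has slopes in $[a,b]$ and $v(K)=v_a+v_b$. Proposition~\ref{prop:pos}(ii) now gives $v(M)=v_b$.

\subsubsection*{Step 3}
We identify $E$. By Step 2, $v(Q)=h\,o-v_b=v$. So the additive function $d-e\rk$ vanishes on $Q$, as it does on $E$. Since the slopes of $Q/E$ are $<e$, this forces $Q=E$.

The torsion subsheaf $T$ of $E$ satisfies $d(T)\leq d(E)-e\rk E=0$. It also embeds in $F$, because $K/M$ is torsion-free. Hence $T=0$. Thus $E$ is torsion-free of slope $e$ and all its slopes are $\geq e$, so it is semistable. By Corollary~\ref{cor:free}, $E\in\bM(v)$. Finally, $E|_C\to F$ is surjective because $D=0$, and it is an isomorphism because the Mukai vectors agree.
\end{proof}

\section{Surjectivity of the tangent map}\label{sec:tan}

\begin{theorem}\label{thm:iso}
If $e$ is admissible, then $\psi\colon\bM(v)\to\BN_C(v)$ is an isomorphism for every $C\in|mH|$.
\end{theorem}

\begin{proof}
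By Theorems~\ref{thm:inj} and \ref{thm:surj}, $\psi$ is bijective. Let $F\in\BN_C(v)$, and take $V$, $M$ and $E$ as in Theorem~\ref{thm:surj}. Since $E$ is locally free, $\Ext^1_C(F,F)=\Ext^1(E,F)$. The sequences \eqref{eq:M} and $0\to E(-C)\to E\to F\to 0$ give a commutative diagram with exact top row
\[
\begin{tikzcd}
\Ext^1(E,E)\arrow[r,"\mathrm d\psi"] & \Ext^1(E,F)\arrow[r,"\partial"]\arrow[d] & \Ext^2(E,E(-C))\arrow[d]\\
& \Ext^1(V\otimes\cO_X,F)\arrow[r] & \Ext^2(V\otimes\cO_X,E(-C)).
\end{tikzcd}
\]
The left vertical arrow is the cup product map. As $h^0(F)=h$, its kernel is $T_F\BN_C(v)$ by \eqref{eq:tangent}. The right vertical arrow is injective, because $\Ext^1(M,E(-C))=0$ by Corollary~\ref{cor:ext}. Therefore $T_F\BN_C(v)\subseteq\ker\partial=\operatorname{im}\mathrm d\psi$.

It follows that all tangent spaces of $\BN_C(v)$ have dimension at most $2$. On the other hand, $\psi$ is proper and bijective, so $\BN_C(v)$ has pure dimension $2$. Hence it is smooth. By Zariski's main theorem, a proper bijective morphism of smooth complex varieties is an isomorphism.
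\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Theorem~\ref{thm:iso}, it remains to find an admissible slope for each pair $(g,m)$. For $g>2$ we take $e=k/n$ with $k$ an integer, so that $v=(n,k,k^2)/\gcd(n,k)$.

\begin{lemma}\label{lem:num}
Let $k\geq 3$ be an integer with $k\nmid n+1$ and $n\nmid k$, and put $l=mn-k$. Then $e=k/n$ is admissible in each of the following cases:
\begin{enumerate}[label=\rm(\roman*)]
\item $l\geq n+2$;
\item $m=1$, $l\geq 5$ and $k\in\{l,l+3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $a=-l/n$ and $b=-1/k$. We have $kl\geq 2n+2$. This is clear in case (i), and in case (ii) it follows from $kl-2n=(k-2)(l-2)-4$. In particular, $a<b$.

Let $(\rho,d,\sigma)\neq o$ be a root. By \eqref{eq:root}, $d\neq 0$ and $\rho$ is prime to both $n$ and $d$. Since $n$ divides neither $k$ nor $l$, the slope $d/\rho$ is neither $e$ nor $a$. It is not $b$ either, for this would force $d=-1$ and $k=\rho\mid n+1$.

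If the slope lies in $(b,e)$, then \eqref{eq:adm} reads
\[
(kd+\rho)(k\rho-nd)>k .
\]
Both factors are positive integers. The first exceeds $k$ if $d>0$, and the second exceeds $k$ if $d<0$.

If the slope lies in $(a,b)$, put $t=-d\geq 1$. Then \eqref{eq:adm} reads $pq>k$, where $p=kt-\rho$ and $q=l\rho-nt$ are positive integers. Suppose that $pq\leq k$. Then
\[
t(kl-n)=lp+q\leq lpq+1\leq kl+1<2(kl-n),
\]
so $t=1$. Therefore $n/l<\rho\leq k-1$ and $pq=(k-\rho)(l\rho-n)$.

In case (i), this gives $pq\geq 2\rho(k-\rho)\geq 2(k-1)>k$, a contradiction. In case (ii), we have $n=k+l\geq 2l$, so $3\leq\rho\leq k-1$. At the two ends of this interval, the concave function $(k-\rho)(l\rho-n)$ takes the values
\[
l(l-3)\geq 2l>k\qquad\text{and}\qquad l(k-2)-k\geq 4k-10>k .
\]
Again $pq>k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The rows of the following table exhaust the pairs with $g>2$, $mg\geq 11$ and $mg\neq 12$. In each row, $k\geq 3$, $k\nmid g$ and $g-1\nmid k$, and the indicated case of Lemma~\ref{lem:num} applies.
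\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$g$ & $m$ & $k$ & Case\\ \hline
odd, $\geq 11$ & $1$ & $(g-1)/2$ & (ii)\\ \hline
even, $\geq 14$ & $1$ & $g/2+1$ & (ii)\\ \hline
$3$ & $\geq 5$ & $5$ & (i)\\ \hline
$4$ & $\geq 4$ & $5$ & (i)\\ \hline
$5$ & $\geq 3$ & $3$ & (i)\\ \hline
$6$ & $\geq 3$ & $4$ & (i)\\ \hline
$\geq 7$ & $\geq 2$ & $g-3$ & (i)\\ \hline
\end{tabular}
\end{center}

(b) Let $n=1$ and $m\geq 7$. We take $e=8/3$, so that $v=(9,24,64)$, $b=-3/8$ and $a=-l/3<b$, where $l=3m-8\geq 13$. Let $(\rho,d,\sigma)\neq o$ be a root. Since $\rho$ divides $d^2+1$, it is divisible by neither $3$ nor $4$. So the slope of the root is not $a$, $b$ or $e$.

For a slope in $(b,e)$, we need $(8d+3\rho)(8\rho-3d)>24$, where both factors are positive integers. If $d<0$, then $\rho\geq 3$ and the second factor exceeds $24$. If $d\geq 3$, the first does. For $d=1$ and $d=2$, the product is at least $11\cdot 5$ and $19\cdot 2$ respectively.

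For a slope in $(a,b)$, put $t=-d\geq 1$. We need $pq>24$, where $p=8t-3\rho$ and $q=l\rho-3t$ are positive integers. If $\rho\geq 3$, then $3p+8q=(8l-9)\rho>11\cdot 24$, so $p$ or $q$ exceeds $24$. If $\rho\leq 2$ and $t\geq 4$, then $p\geq 26$. In the six remaining cases, $pq\geq(8t-3\rho)(13\rho-3t)\geq 46$. Thus $e$ is admissible.
\end{proof}

\end{document}
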